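\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\pargps}{\mathcal{P}}
\newcommand{\flags}{G/Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ghom}{\mathrm{Hom}_{\mathrm{geom}}(\Gamma,G;\pargps)}
\newcommand{\bdry}{\partial(\Gamma,\pargps_\infty)}

\title[A short proof of Dehn filling in semisimple Lie groups]{A short proof of the Dehn filling theorem in semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
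  Weisman showed that an extended geometrically finite representation
  stays extended geometrically finite under small deformations in an
  extended Dehn filling space, once its domain is replaced by the
  corresponding group-theoretic Dehn filling. We give a short proof of
  this theorem in full generality. The proof consists of one ping-pong
  estimate and a construction of the new boundary extension as a set of
  limits. It uses no automaton and no contraction estimate in flag
  manifolds, and it treats conical and parabolic points together.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Thurston's hyperbolic Dehn filling theorem, the holonomy of a cusped
hyperbolic $3$-manifold of finite volume is a limit of non-faithful
representations whose images are cocompact lattices. Part of the
content of that theorem is a stability statement: a small deformation
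which behaves well on the cusp groups has geometrically finite image.
Weisman \cite{Wei25} proved a version of this statement for every
semisimple Lie group. The purpose of this article is to give a simpler
proof of Weisman's theorem.

\subsection{The Dehn filling theorem}

The theorem concerns the \emph{extended geometrically finite} (EGF)
representations of \cite{Wei22}. This class contains the geometrically
finite representations in rank one and the relatively Anosov
representations in any rank. The permitted deformations lie in an
\emph{extended Dehn filling space}, a subset of the representation
space $\ghom$ on which the peripheral subgroups have uniformly
controlled dynamics. Section~\ref{sec:egf} contains the definitions.

Given a relatively hyperbolic pair $(\Gamma,\pargps)$ and a
representation $\sigma:\Gamma\to G$, let $N^\sigma$ be the normal
closure in $\Gamma$ of the groups $\ker(\sigma|_P)$ for
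$P\in\pargps$, and put
\[
  \Gamma^\sigma=\Gamma/N^\sigma,\qquad
  \pargps^\sigma=\{P/\ker(\sigma|_P)\}_{P\in\pargps}.
\]
Since $N^\sigma\subseteq\ker\sigma$, the members of $\pargps^\sigma$
are subgroups of $\Gamma^\sigma$, and $\sigma$ descends to a
representation of $\Gamma^\sigma$, which we also call $\sigma$.

\begin{theorem}[{Weisman \cite[Thm.~1.4]{Wei25}}]
  \label{thm:main}
  Suppose that $G$ is a semisimple Lie group, $Q<G$ is a symmetric
  parabolic subgroup, and $\rho:\Gamma\to G$ is a $Q$-EGF
  representation of a relatively hyperbolic pair $(\Gamma,\pargps)$.
  For every extended Dehn filling space $W$ for $\rho$, there is a
  neighborhood $O\subseteq\ghom$ of $\rho$ with the following
  property. For all $\sigma\in O\cap W$, the pair
  $(\Gamma^\sigma,\pargps^\sigma)$ is relatively hyperbolic and
  $\sigma:\Gamma^\sigma\to G$ is $Q$-EGF.
\end{theorem}

\begin{remark}
  We allow $\rho$ to be non-faithful, the pair to be elementary, and
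  $\pargps$ to be empty or to contain finite groups. We also recover
  the semicontinuity of boundary sets from \cite[Prop.~5.1]{Wei25}; see
  Proposition~\ref{prop:semicontinuity}. The separate results of
  \cite{Wei25} on strong convergence and on rank-one groups are not
  reproved here.
\end{remark}

\subsection{Earlier work}

McMullen \cite{McM99} proved a theorem of this type in real hyperbolic
space. In higher rank, Zhu--Zimmer \cite{ZZ22} and Wang \cite{Wan23}
used flows to prove stability for certain classes of EGF
representations, under deformations which conjugate each peripheral
subgroup. The general stability theorem without filling is proved in
\cite{Wei22}, by coding the Bowditch boundary with a \emph{relative
  automaton}. That method descends from Sullivan \cite{Sul85}. Codings
also underlie the stability theorems for boundary actions in
\cite{MMW24,Kim26,NW26}.

The only proof of Theorem~\ref{thm:main} that we know of is the one in
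\cite{Wei25}. It starts from the automaton of \cite{Wei22} and compares
paths in the automaton with quasi-geodesics in two cusped spaces. It
then builds the fibers of the new boundary extension, using a
contraction theorem in flag manifolds at conical points and a second
construction at parabolic points. A further argument, based on relative
$Q$-divergence, supplies the uniformity required of the repelling
strata.

None of these steps appears below, and we use no result from
\cite{Wei22} or \cite{Wei25}. Apart from basic hyperbolic geometry, our
only input is the group-theoretic Dehn filling theorem
(Theorem~\ref{thm:filling}), which \cite{Wei25} also takes as given.

We do keep two ideas from \cite{Wei25}. One is to lift geodesics from
the cusped space of $\Gamma^\sigma$, so that the long peripheral
elements which occur are far from the filling kernels
\cite[Lem.~5.12]{Wei25}. The other is to separate two boundary points
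uniformly by moving a geodesic between them to the identity and lifting
it \cite[Lem.~5.23]{Wei25}. Cutting a geodesic into long pieces and
checking a condition on consecutive pieces is also a familiar way to
prove stability. Compare the local-to-global principle of
Kapovich--Leeb--Porti \cite{KLP14} and the multicone criterion of
Bochi--Potrie--Sambarino \cite{BPS19}.

\subsection{Proof strategy}

Let $\phi:\Lambda\to\bdry$ be the boundary extension of $\rho$. For a
long element $\gamma\in\Gamma$, the definition of an EGF representation
says roughly this: $\rho(\gamma)$ takes flags close to the fibers of
$\phi$ over points far from $\gamma^{-1}$ to flags close to the fibers
over points near $\gamma$.

We show that $\sigma(\gamma)$ does the same whenever $\gamma$ is a
shortest element of $\gamma N^\sigma$. Suppose first that $\gamma$ is a
\emph{block}, that is, a generator or a peripheral element multiplied
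on both sides by elements of bounded length. Then the claim follows by
compactness from the hypothesis on $W$. Every long shortest element is
a product of blocks along a geodesic, and the blocks play ping-pong.

We then define the graph of the new boundary extension to be the
closure of the set of limits of pairs
$(\gamma_n,\sigma(\gamma_n)\xi_n)$, where $(\gamma_n^{-1},\xi_n)$
converges to a point of a suitable open set. This set is compact and
invariant, and it has the required convergence dynamics, by
construction. The ping-pong estimate locates its fibers only up to a
small error, but that is enough, because the remaining conditions are
open. In particular, we never need to show that a fiber is a single
point.

\subsection{Outline of the paper}

Sections~\ref{sec:relhyp} and~\ref{sec:egf} contain the definitions and
some routine reductions. We prove the ping-pong estimate in
Section~\ref{sec:pingpong} and deduce Theorem~\ref{thm:main} in
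Section~\ref{sec:proof}.

\section{Cusped spaces and group-theoretic Dehn filling}
\label{sec:relhyp}

The material in this section is standard. We refer to
\cite[III.H]{BH99} for hyperbolic spaces, and to \cite{Bow12,GM08} and
\cite[Sec.~2]{GMS19} for relatively hyperbolic groups.

\subsection{The cusped space}

Let $\Gamma$ be a finitely generated group and $\pargps$ a finite
collection of finitely generated subgroups. Choose a finite symmetric
generating set $S$ which contains generators for each $P\in\pargps$.
The \emph{cusped space} $X$ is the locally finite graph obtained from
the Cayley graph by attaching a Groves--Manning combinatorial horoball
to every left coset of every $P\in\pargps$. The pair $(\Gamma,\pargps)$
is \emph{relatively hyperbolic} if $X$ is $\delta$-hyperbolic for some
$\delta$. We assume this from now on.

We regard $\Gamma$ as a set of vertices of $X$, and write $d_X$ for the
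path metric and $|\gamma|=d_X(\id,\gamma)$. Geodesics are edge paths,
and may be segments, rays or lines. The space
$\overline X=X\cup\partial X$ is compact and metrizable, and $\Gamma$
acts on it by homeomorphisms. Fix a metric $d$ inducing its topology.
We use the following facts; see \cite[III.H.3]{BH99} for the first
three and \cite[Thm.~3A]{Tuk94} for the last.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H:limit} Any two distinct points which are vertices or
  ideal points are joined by a geodesic. A sequence of geodesics
  through $\id$ has a subsequence which converges to a geodesic, with
  endpoints converging to its endpoints.
\item\label{H:rays} If $c,c'$ are geodesic rays from $\id$ to the same
  ideal point, then $d_X(c(t),c'(t))\le2\delta$ for all $t$.
\item\label{H:product} If $x_n,x_n'\in X$ and the Gromov products
  $(x_n|x_n')_{\id}$ tend to infinity, then $d(x_n,x_n')\to0$.
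\item\label{H:convergence} If $\gamma_n\in\Gamma$ satisfies
  $\gamma_n\to z\in\partial X$ and $\gamma_n^{-1}\to y\in\partial X$,
  then $\gamma_nx\to z$ for all $x\in\overline X\setminus\{y\}$. In
  particular, $\gamma_n\alpha\to z$ for all $\alpha\in\Gamma$.
\end{enumerate}

Let $\pargps_\infty$ consist of the infinite groups in $\pargps$. The
\emph{Bowditch boundary} $\bdry$ is the set of accumulation points of
$\Gamma$ in $\overline X$. It equals $\partial X$ when
$\pargps=\pargps_\infty$. Adding finite groups to $\pargps$, or
removing them, affects neither relative hyperbolicity nor the
compactification $\Gamma\cup\bdry$.

Each horoball has exactly one ideal point, so every geodesic line in
$X$ passes through an element of $\Gamma$. The ideal point $p$ of the
horoball over $P\in\pargps_\infty$ has stabilizer $\Gamma_p=P$, and
every sequence of distinct elements of $P$ converges to $p$. Let $\Pi$
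be the finite set of these points.

A \emph{letter} is an element of $S\cup\bigcup_{P\in\pargps}P$. A
product $\gamma=g_1\cdots g_k$ is \emph{geodesic} if
$|\gamma|=|g_1|+\dots+|g_k|$. Every $\gamma\in\Gamma$ is a geodesic
product of letters: take a geodesic from $\id$ to $\gamma$ and cut it
at each vertex which lies in $\Gamma$.

\subsection{Dehn fillings}

Choose normal subgroups $N_P\trianglelefteq P$ for $P\in\pargps$, and
let $N$ be the normal closure of their union. The quotient $\Gamma/N$
is a \emph{Dehn filling}. A statement holds for \emph{sufficiently
  long} fillings if it holds whenever all of the $N_P$ avoid some fixed
finite subset of $\Gamma\setminus\{\id\}$.

The next theorem is due to Osin \cite{Osi07} and Groves--Manning
\cite{GM08}, with the uniformity of $\delta$ due to
Agol--Groves--Manning \cite[Prop.~2.3]{AGM09}. For this formulation,
see \cite[Sec.~2.3]{GMS19} and \cite[Sec.~2]{GM21}.

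\begin{theorem}
  \label{thm:filling}
  There is $\delta>0$ such that, for each $R>0$, all sufficiently long
  fillings have the following properties.
  \begin{enumerate}
  \item Up to loops and multiple edges, $N\backslash X$ is the cusped
    space of the pair $(\Gamma/N,\{P/N_P\}_{P\in\pargps})$, and it is
    $\delta$-hyperbolic. In particular this pair is relatively
    hyperbolic.
  \item The projection $\pi:X\to N\backslash X$ preserves distances
    between vertices of the closed ball of radius $R$ about $\id$.
  \end{enumerate}
\end{theorem}

\section{Extended geometrically finite representations}
\label{sec:egf}

\subsection{Definitions}

Let $Q$ be a symmetric parabolic subgroup of a semisimple Lie group
$G$, that is, one which is conjugate to an opposite parabolic. We need
only two facts about the flag manifold $\flags$ (see \cite{KLP17} for
background). It is a compact connected manifold, and the pairs of
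\emph{antipodal} flags form an open $G$-invariant subset of
$\flags\times\flags$ which misses the diagonal.

\begin{definition}[{\cite[Defs.~3.1 and 3.7]{Wei25}}]
  \label{def:egf}
  A representation $\rho:\Gamma\to G$ is \emph{$Q$-EGF} if there are a
  compact $\rho$-invariant set $\Lambda\subseteq\flags$, a continuous
  equivariant surjection $\phi:\Lambda\to\bdry$, and open sets
  $C_y\subseteq\flags$ for $y\in\bdry$, with the following properties.
  \begin{enumerate}[label=(C\arabic*),start=0]
  \item\label{C:antipodal} Flags in different fibers of $\phi$ are
    antipodal.
  \item\label{C:strata} If $K\subseteq\bdry$ is compact, then
    $\bigcap_{y\in K}C_y$ is a neighborhood of
    $\Lambda\setminus\phi^{-1}(K)$.
  \item\label{C:dynamics} Suppose that $\gamma_n\to z$ and
    $\gamma_n^{-1}\to y$, where $\gamma_n\in\Gamma$ and $y,z\in\bdry$.
    If $K\subseteq C_y$ is compact and $U\supseteq\phi^{-1}(z)$ is
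    open, then $\rho(\gamma_n)K\subseteq U$ for all large $n$.
  \end{enumerate}
  One calls $\Lambda$ the \emph{boundary set}, $\phi$ the
  \emph{boundary extension}, and the $C_y$ the \emph{repelling strata}.
\end{definition}

The space $\ghom$ is the set of representations $\Gamma\to G$, with the
metrizable topology in which $\sigma_n\to\sigma$ means that
$\sigma_n\to\sigma$ pointwise and that
$\overline{\sigma_n(P)}\to\overline{\sigma(P)}$ in the Chabauty
topology for each $P\in\pargps$.

\begin{definition}[{\cite[Def.~3.14]{Wei25}}]
  \label{def:edf}
  Fix $\rho$, $\phi$ and $\{C_y\}$ as above. A set $W\subseteq\ghom$ is
  an \emph{extended Dehn filling space} for $\rho$ if it has the
  following property. Let $p\in\Pi$, let $K\subseteq C_p$ be compact,
  let $U\supseteq\phi^{-1}(p)$ be open, and let $F\subseteq\Gamma_p$ be
  a finite set with $\rho(\Gamma_p\setminus F)K\subseteq U$. Then
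  \[
    \bigl(\sigma(\Gamma_p)\setminus\sigma(F)\bigr)K\subseteq U
  \]
  for all $\sigma\in W$ sufficiently close to $\rho$.
\end{definition}

\subsection{Reductions}

\begin{lemma}
  \label{lem:reduction}
  It suffices to prove Theorem~\ref{thm:main} when $\bdry$ has at least
  two points, every $P\in\pargps$ is infinite, and $\rho$ is injective
  on every $P\in\pargps$.
\end{lemma}

\begin{proof}
  If $\bdry$ has at most one point, then $\Gamma$ is finite or
  $\pargps_\infty=\{\Gamma\}$, and each pair
  $(\Gamma^\sigma,\pargps^\sigma)$ is again of one of these two types.
  Such a pair is relatively hyperbolic and all of its representations
  are EGF: take $\Lambda=\emptyset$ for the first type, and
  $\Lambda=C_p=\flags$ for the second.

  Otherwise, $\ker\rho$ is finite. For if not, it contains a sequence
  with $\gamma_n\to z$ and $\gamma_n^{-1}\to y$ for some
  $y,z\in\bdry$. Then \ref{C:strata} and \ref{C:dynamics} give
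  \[
    \emptyset\ne\Lambda\setminus\phi^{-1}(y)\subseteq C_y
    \subseteq\phi^{-1}(z).
  \]
  So $z\ne y$, and $C_y=\phi^{-1}(z)$ is a nonempty proper subset of
  $\flags$ which is open and closed. This contradicts connectedness.

  Thus $N^\rho$ is finite. As $G$ has no small subgroups, each $\sigma$
  near $\rho$ is trivial on $N^\rho$, and so
  $N^\rho\subseteq N^\sigma$. Dividing by a finite normal subgroup
  preserves relative hyperbolicity, the Bowditch boundary, and
  convergence of sequences to that boundary. Definitions~\ref{def:egf}
  and~\ref{def:edf} pass to the quotient; for the second, replace $F$
  by its preimage. We may therefore replace $(\Gamma,\pargps)$ with
  $(\Gamma^\rho,\pargps^\rho)$, without changing the pairs
  $(\Gamma^\sigma,\pargps^\sigma)$. Now $\rho$ is injective on each
  peripheral subgroup. Every nearby $\sigma$ is injective on the finite
  peripheral subgroups, so these contribute nothing to $N^\sigma$ and
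  can be discarded.
\end{proof}

\section{Ping-pong along geodesics}
\label{sec:pingpong}

For the rest of the paper, fix $\rho$, $\phi:\Lambda\to\partial X$,
$\{C_y\}$ and $W$ as in Theorem~\ref{thm:main}, with the extra
assumptions of Lemma~\ref{lem:reduction}. Let $\delta$ be the constant
from Theorem~\ref{thm:filling}. We write $d$ for our metric on
$\overline X$, for a fixed metric on $\flags$, and for the sum of the
two on $\overline X\times\flags$. We will choose constants $\Delta$,
$\eps$, $L$ and then the neighborhood $O$, in this order.

\subsection{Two distance functions}

By \ref{H:limit}, the pairs of endpoints of nonconstant geodesics
through $\id$ form a compact subset of $\overline X\times\overline X$,
and this set misses the diagonal. (Here $\id$ may be an endpoint.) So
there is $\Delta>0$ such that
\begin{equation}
  \label{eq:Delta}
  d(x,x')\ge2\Delta\quad\text{whenever a nonconstant geodesic through
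    $\id$ joins $x$ to $x'$.}
\end{equation}
Consider the following compact subsets of $\overline X\times\flags$:
\[
  A=\{(\phi(\lambda),\lambda):\lambda\in\Lambda\},\qquad
  B=\{(x,\lambda)\in\overline X\times\Lambda:
  d(x,\phi(\lambda))\ge\Delta\}.
\]
Since $\partial X$ has at least two points, $X$ contains a geodesic
line, which we can translate to pass through $\id$. Any
$x\in\overline X$ is at distance at least $\Delta$ from one of its
endpoints. Hence
\begin{equation}
  \label{eq:nonempty}
  \text{for every $x\in\overline X$ there is $\lambda\in\Lambda$ with
    $(x,\lambda)\in B$.}
\end{equation}
For $(x,\xi)\in\overline X\times\flags$, put
\[
  a(x,\xi)=d((x,\xi),A),\qquad b(x,\xi)=d((x,\xi),B).
\]
Both functions are $1$-Lipschitz. Informally, $a(x,\xi)$ is small when
$\xi$ is close to a fiber over a point near $x$, and $b(x,\xi)$ is
small when $\xi$ is close to a fiber over a point far from $x$.

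\begin{lemma}
  \label{lem:eps}
  For every sufficiently small $\eps>0$, the following hold for all
  $x,x'\in\overline X$ and $\xi,\xi'\in\flags$.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item\label{e:turn} If $d(x,x')\ge2\Delta$ and $a(x',\xi)\le4\eps$,
    then $b(x,\xi)\le4\eps$.
  \item\label{e:antipodal} If $d(x,x')\ge2\Delta$, $a(x,\xi)\le4\eps$
    and $a(x',\xi')\le4\eps$, then $\xi$ and $\xi'$ are antipodal.
  \item\label{e:strata} If $y\in\partial X$ and $b(y,\xi)\le8\eps$,
    then $\xi\in C_y$.
  \item\label{e:parabolic} If $p\in\Pi$ and $\beta\in\Gamma$ satisfy
    $d(p,\beta)\ge2\Delta$ and $b(\beta^{-1}p,\xi)\le8\eps$, then
    $\rho(\beta)\xi\in C_p$.
  \end{enumerate}
\end{lemma}

Part \ref{e:parabolic} would follow from \ref{e:strata} if the
repelling strata were equivariant, but Definition~\ref{def:egf} does
not require this. A similar argument appears at the end of
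\cite[App.~A]{Wei25}.

\begin{proof}
  \ref{e:turn} Take $4\eps\le\Delta$, and choose $\lambda\in\Lambda$
  with $d(x',\phi(\lambda))+d(\xi,\lambda)\le4\eps$. Then
  $(x,\lambda)\in B$, so $b(x,\xi)\le d(\xi,\lambda)\le4\eps$.

  \ref{e:antipodal} Suppose there are counterexamples with $\eps\to0$.
  Along a subsequence, the pairs of flags converge to a pair
  $\lambda,\lambda'\in\Lambda$ with
  $d(\phi(\lambda),\phi(\lambda'))\ge2\Delta$. This pair is antipodal
  by \ref{C:antipodal}, which contradicts the openness of antipodality.

  \ref{e:strata} Suppose that $(y_n,\xi_n)$ are counterexamples with
  $\eps\to0$. Along a subsequence, $(y_n,\xi_n)\to(y,\lambda)\in B$.
  Apply \ref{C:strata} to a compact neighborhood of $y$ in $\partial X$
  which omits $\phi(\lambda)$. This gives $\xi_n\in C_{y_n}$ for large
  $n$, a contradiction.

  \ref{e:parabolic} Suppose that $(p,\beta_n,\xi_n)$ are
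  counterexamples with $\eps\to0$; as $\Pi$ is finite, we may take $p$
  to be fixed. Along a subsequence,
  $(\beta_n^{-1}p,\xi_n)\to(y,\lambda)\in B$, so $\phi(\lambda)\ne y$.
  We may also assume that the $\beta_n$ are all equal or all distinct.

  If $\beta_n=\beta$ for all $n$, then $\beta y=p$. So
  $\rho(\beta)\xi_n$ converges to the flag
  $\rho(\beta)\lambda\in\Lambda\setminus\phi^{-1}(p)\subseteq C_p$. As
  $C_p$ is open, this is a contradiction.

  If the $\beta_n$ are distinct, we may assume that $\beta_n$ and
  $\beta_n^{-1}$ both converge. The limit $z\in\partial X$ of $\beta_n$
  satisfies $d(p,z)\ge2\Delta$, so $z\ne p$. By \ref{H:convergence},
  $\beta_n^{-1}$ has the same limit $y$ as $\beta_n^{-1}p$. Now
  $\lambda\in C_y$ and $\phi^{-1}(z)\subseteq C_p$ by \ref{C:strata}.
  Apply \ref{C:dynamics} to a compact neighborhood of $\lambda$ in
  $C_y$, with $U=C_p$. This gives $\rho(\beta_n)\xi_n\in C_p$ for large
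  $n$, again a contradiction.
\end{proof}

Fix such an $\eps$. Say that a representation $\sigma:\Gamma\to G$
\emph{controls} an element $\gamma\in\Gamma$ if, for all
$\xi\in\flags$,
\[
  b(\gamma^{-1},\xi)\le8\eps\quad\Longrightarrow\quad
  a(\gamma,\sigma(\gamma)\xi)<\eps.
\]

\begin{lemma}
  \label{lem:L}
  For every sufficiently large integer $L>0$, the following hold.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item\label{L:control} The representation $\rho$ controls every
    $\gamma$ with $|\gamma|\ge L$.
  \item\label{L:close} Let $c,c'$ be geodesics of length at least $L$,
    from $\id$ to points $x,x'\in\overline X$. If
    $d_X(c(L),c'(L))\le2\delta$, then $d(x,x')\le\eps$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If \ref{L:control} fails for all $L$, there are elements $\gamma_n$
  with $|\gamma_n|\to\infty$ and flags $\xi_n$ such that
  $b(\gamma_n^{-1},\xi_n)\le8\eps$ and
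  $a(\gamma_n,\rho(\gamma_n)\xi_n)\ge\eps$. We may assume that
  $\gamma_n\to z$, $\gamma_n^{-1}\to y$ and $\xi_n\to\xi$. Then
  $\xi\in C_y$ by Lemma~\ref{lem:eps}\ref{e:strata}. By
  \ref{C:dynamics}, the flags $\rho(\gamma_n)\xi_n$ accumulate only in
  $\phi^{-1}(z)$. So $a(\gamma_n,\rho(\gamma_n)\xi_n)\to0$, a
  contradiction.

  In \ref{L:close}, the triangle inequality gives
  $(c(s)|c'(t))_{\id}\ge L-\delta$ whenever $s,t\ge L$. So the claim
  follows from \ref{H:product}.
\end{proof}

Fix such an $L$.

\subsection{Choosing the neighborhood}

\begin{definition}
  An element $\gamma\in\Gamma$ is \emph{$\sigma$-minimal} if
  $|\gamma|\le|\gamma'|$ for all $\gamma'\in\gamma N^\sigma$. It is a
  \emph{block} if $|\gamma|\ge L$ and $\gamma$ is a geodesic product
  $\alpha t\beta$, where $t$ is a letter and $|\alpha|,|\beta|<L$.
\end{definition}

The inverse of a $\sigma$-minimal element is $\sigma$-minimal. If a
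geodesic product is $\sigma$-minimal then so is each factor, since
shortening a factor modulo $N^\sigma$ would shorten the product.

The next lemma is where the hypothesis on $W$ enters.

\begin{lemma}
  \label{lem:blocks}
  There is a neighborhood $O$ of $\rho$ in $\ghom$ such that every
  $\sigma\in O\cap W$ controls every $\sigma$-minimal block.
\end{lemma}

\begin{proof}
  Otherwise there are $\sigma_n\in W$ converging to $\rho$,
  $\sigma_n$-minimal blocks $\gamma_n=\alpha_nt_n\beta_n$, and flags
  $\xi_n$ with
  \begin{equation}
    \label{eq:bad}
    b(\gamma_n^{-1},\xi_n)\le8\eps,\qquad
    a(\gamma_n,\sigma_n(\gamma_n)\xi_n)\ge\eps.
  \end{equation}
  Pass to a subsequence so that $\alpha_n=\alpha$ and $\beta_n=\beta$
  are constant and $\xi_n\to\xi$. If $t_n$ has a constant subsequence,
  then taking limits in \eqref{eq:bad} contradicts
  Lemma~\ref{lem:L}\ref{L:control}. So we may assume that the $t_n$ are
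  distinct elements of $\Gamma_p$, for a single $p\in\Pi$. Then
  \[
    t_n^{\pm1}\to p,\qquad\gamma_n\to\alpha p,\qquad
    \gamma_n^{-1}\to\beta^{-1}p.
  \]
  The product $t_n\beta$ is geodesic, so a geodesic through $\id$ joins
  $t_n^{-1}$ to $\beta$. Thus $d(p,\beta)\ge2\Delta$ by
  \eqref{eq:Delta}. Also $b(\beta^{-1}p,\xi)\le8\eps$ by
  \eqref{eq:bad}, so Lemma~\ref{lem:eps}\ref{e:parabolic} gives
  $\rho(\beta)\xi\in C_p$. Hence some compact set $K\subseteq C_p$
  contains $\sigma_n(\beta)\xi_n$ for all large $n$.

  Let $U\supseteq\phi^{-1}(p)$ be open. By \ref{C:dynamics}, the set
  $F=\{f\in\Gamma_p:\rho(f)K\not\subseteq U\}$ is finite. If
  $\sigma_n(t_n)=\sigma_n(f)$ for some $f\in F$, then
  $\alpha f\beta\in\gamma_nN^{\sigma_n}$, and minimality gives
  $|\gamma_n|\le|\alpha f\beta|$. Since $|\gamma_n|\to\infty$, this
  happens for only finitely many $n$. So Definition~\ref{def:edf} shows
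  that $\sigma_n(t_n\beta)\xi_n\in U$ for all large $n$.

  As $U$ was arbitrary, $\sigma_n(t_n\beta)\xi_n$ accumulates only in
  $\phi^{-1}(p)$, and so $\sigma_n(\gamma_n)\xi_n$ accumulates only in
  $\phi^{-1}(\alpha p)$. Therefore
  $a(\gamma_n,\sigma_n(\gamma_n)\xi_n)\to0$, contrary to
  \eqref{eq:bad}.
\end{proof}

Since $\rho$ is injective on each $P\in\pargps$, the groups
$\ker(\sigma|_P)$ avoid any given finite subset of
$\Gamma\setminus\{\id\}$ once $\sigma$ is close to $\rho$. We can
therefore shrink $O$ so that the conclusions of
Theorem~\ref{thm:filling} hold with $R=L$ and $N=N^\sigma$, for every
$\sigma\in O$. This is the neighborhood in Theorem~\ref{thm:main}.

\subsection{From blocks to all minimal elements}

\begin{proposition}
  \label{prop:pingpong}
  Let $\sigma\in O\cap W$, and let $\gamma$ be $\sigma$-minimal with
  $|\gamma|\ge L$. Then, for all $\xi\in\flags$,
  \[
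    b(\gamma^{-1},\xi)\le7\eps\quad\Longrightarrow\quad
    a(\gamma,\sigma(\gamma)\xi)<2\eps.
  \]
\end{proposition}

\begin{proof}
  Write $\gamma$ as a geodesic product of letters. Reading from the
  left, cut the product each time the current piece reaches length at
  least $L$. Each completed piece has the form $\alpha t$, where $t$ is
  a letter and $|\alpha|<L$. Attach the remainder, which has length
  less than $L$, to the last completed piece. This expresses $\gamma$
  as a geodesic product $h_1\cdots h_k$ of blocks. Each $h_i$ is
  $\sigma$-minimal, so $\sigma$ controls it. By
  Lemma~\ref{lem:L}\ref{L:close} and \eqref{eq:Delta},
  \[
    d(\gamma,h_1)\le\eps,\qquad d(\gamma^{-1},h_k^{-1})\le\eps,\qquad
    d(h_{i-1}^{-1},h_i)\ge2\Delta\quad(1<i\le k).
  \]

  Put $\xi_k=\xi$ and $\xi_{i-1}=\sigma(h_i)\xi_i$, so that
  $\xi_0=\sigma(\gamma)\xi$. We have $b(h_k^{-1},\xi_k)\le8\eps$. If
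  $b(h_i^{-1},\xi_i)\le8\eps$, then $a(h_i,\xi_{i-1})<\eps$ because
  $\sigma$ controls $h_i$. When $i>1$,
  Lemma~\ref{lem:eps}\ref{e:turn} then gives
  $b(h_{i-1}^{-1},\xi_{i-1})\le4\eps$. By descending induction,
  $a(h_1,\xi_0)<\eps$, and hence $a(\gamma,\xi_0)<2\eps$.
\end{proof}

\section{Extended Dehn filling}
\label{sec:proof}

Fix $\sigma\in O\cap W$. By the choice of $O$, the pair
$(\Gamma^\sigma,\pargps^\sigma)$ is relatively hyperbolic, with
$\delta$-hyperbolic cusped space $X^\sigma=N^\sigma\backslash X$. The
facts in Section~\ref{sec:relhyp} apply to this pair as well. Let
\[
  Z=\partial(\Gamma^\sigma,\pargps^\sigma_\infty)\subseteq
  \partial X^\sigma
\]
be its Bowditch boundary. The group $\Gamma^\sigma$ acts on
$Z\times\flags$ by $\gamma(z,\xi)=(\gamma z,\sigma(\gamma)\xi)$. We
will obtain the boundary extension and the repelling strata for
$\sigma$ from two invariant subsets of this product, one closed and one
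open.

\subsection{Lifting points}

Every geodesic through $\id$ in $X^\sigma$ lifts, edge by edge, to a
path through $\id$ in $X$. The lifted path is a geodesic, because
$\pi:X\to X^\sigma$ is $1$-Lipschitz.

\begin{definition}
  Let $z$ be a vertex or an ideal point of $X^\sigma$. A \emph{lift} of
  $z$ is a point $\tilde z\in\overline X$ such that some geodesic from
  $\id$ to $\tilde z$ projects isometrically onto a geodesic from $\id$
  to $z$.
\end{definition}

Lifts always exist. The lifts of an element of $\Gamma^\sigma$ are
exactly its $\sigma$-minimal preimages in $\Gamma$. So if
$\tilde\gamma$ is a lift of $\gamma$, then $\tilde\gamma^{-1}$ is a
lift of $\gamma^{-1}$. Lifts need not be unique, but they vary
continuously up to an error of $\eps$:

\begin{lemma}
  \label{lem:lifts}
  Let $z_n$ be vertices or ideal points of $X^\sigma$ converging to
  $z\in\partial X^\sigma$. For any choice of lifts $\tilde z_n$ and
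  $\tilde z$, we have $d(\tilde z_n,\tilde z)\le\eps$ for all large
  $n$.
\end{lemma}

\begin{proof}
  Let $c_n$ and $c$ be geodesics in $X$ which define these lifts. If
  the claim is false, pass to a subsequence along which it always fails
  and, by \ref{H:limit}, $\pi\circ c_n$ converges to a ray from $\id$
  to $z$. For large $n$, the vertex $\pi(c_n(L))$ is the vertex at time
  $L$ on this ray, so it is within $2\delta$ of $\pi(c(L))$ by
  \ref{H:rays}. Since $\pi$ preserves distances in the ball of radius
  $L$, we get $d_X(c_n(L),c(L))\le2\delta$. Now
  Lemma~\ref{lem:L}\ref{L:close} gives a contradiction.
\end{proof}

\subsection{Defining the boundary extension and the repelling strata}

Let $\mc D$ be the interior, in $Z\times\flags$, of the set
\[
  \{(y,\xi): b(\tilde y,\xi)<6\eps\text{ for some lift $\tilde y$ of
    $y$}\}.
\]
For any $(y,\xi)\in Z\times\flags$ and any lift $\tilde y$ of $y$, we
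have
\begin{equation}
  \label{eq:D}
  b(\tilde y,\xi)\le4\eps\quad\Longrightarrow\quad(y,\xi)\in\mc D.
\end{equation}
Indeed, if $(y_n,\xi_n)\to(y,\xi)$, then Lemma~\ref{lem:lifts} gives
$b(\tilde y_n,\xi_n)\le5\eps+d(\xi_n,\xi)<6\eps$ for large $n$.

\begin{definition}
  \label{def:sets}
  Let $\mc L_0$ be the set of pairs $(z,\zeta)\in Z\times\flags$ for
  which there are sequences $\gamma_n\in\Gamma^\sigma$ and
  $\xi_n\in\flags$, and a point $(y,\xi)\in\mc D$, such that
  \[
    (\gamma_n^{-1},\xi_n)\to(y,\xi)\qquad\text{and}\qquad
    (\gamma_n,\sigma(\gamma_n)\xi_n)\to(z,\zeta).
  \]
  Let $\mc L$ be the closure of $\mc L_0$, and let
  $\mc C=\Gamma^\sigma\cdot\mc D$.
\end{definition}

The set $\mc C$ is open and invariant. The set $\mc L$ is compact. It
is also invariant: replacing $\gamma_n$ by $\alpha\gamma_n$ replaces
$(z,\zeta)$ by $\alpha(z,\zeta)$, and by \ref{H:convergence} it does
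not change the limit of $\gamma_n^{-1}$.

\begin{lemma}
  \label{lem:location}
  If $(z,\zeta)\in\mc L$, then $a(\tilde z,\zeta)\le4\eps$ for every
  lift $\tilde z$ of $z$.
\end{lemma}

\begin{proof}
  Suppose first that $(z,\zeta)\in\mc L_0$, with
  $\gamma_n,\xi_n,y,\xi$ as in Definition~\ref{def:sets}. Choose a lift
  $\tilde y$ with $b(\tilde y,\xi)<6\eps$, and choose lifts
  $\tilde\gamma_n$ of $\gamma_n$. The latter are $\sigma$-minimal, and
  $|\tilde\gamma_n|\to\infty$. For large $n$, Lemma~\ref{lem:lifts}
  gives
  \[
    d(\tilde\gamma_n^{-1},\tilde y)\le\eps,\qquad
    d(\tilde\gamma_n,\tilde z)\le\eps.
  \]
  By the first inequality, $b(\tilde\gamma_n^{-1},\xi_n)<7\eps$ for
  large $n$. So $a(\tilde\gamma_n,\sigma(\gamma_n)\xi_n)<2\eps$ by
  Proposition~\ref{prop:pingpong}. Using the second inequality and
  passing to the limit, we obtain $a(\tilde z,\zeta)\le3\eps$.

  In general, $(z,\zeta)$ is a limit of points
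  $(z_n,\zeta_n)\in\mc L_0$. For large $n$, Lemma~\ref{lem:lifts} gives
  $a(\tilde z,\zeta_n)\le a(\tilde z_n,\zeta_n)+\eps\le4\eps$, and we
  pass to the limit once more.
\end{proof}

\begin{lemma}
  \label{lem:separation}
  Let $(z,\zeta)\in\mc L$ and $y\in Z\setminus\{z\}$. Then
  $(y,\zeta)\in\mc C$, and $\zeta$ is antipodal to every flag $\zeta'$
  with $(y,\zeta')\in\mc L$.
\end{lemma}

\begin{proof}
  A geodesic line from $y$ to $z$ passes through an element of
  $\Gamma^\sigma$. Since $\mc L$, $\mc C$ and antipodality are all
  invariant, we may assume that it passes through $\id$. Lifting this
  line gives lifts $\tilde y,\tilde z$ with
  $d(\tilde y,\tilde z)\ge2\Delta$, by \eqref{eq:Delta}.
  Lemma~\ref{lem:location} gives $a(\tilde z,\zeta)\le4\eps$. So
  $b(\tilde y,\zeta)\le4\eps$ by Lemma~\ref{lem:eps}\ref{e:turn}, and
  $(y,\zeta)\in\mc D$ by \eqref{eq:D}. If $(y,\zeta')\in\mc L$, then
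  also $a(\tilde y,\zeta')\le4\eps$, and
  Lemma~\ref{lem:eps}\ref{e:antipodal} shows that $\zeta$ and $\zeta'$
  are antipodal.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  It remains to verify Definition~\ref{def:egf} for
  $\sigma:\Gamma^\sigma\to G$. Let $\Lambda_\sigma$ be the projection
  of $\mc L$ to $\flags$, a compact invariant set. No flag is antipodal
  to itself, so by Lemma~\ref{lem:separation} the projection
  $\mc L\to\Lambda_\sigma$ is injective, hence a homeomorphism. We
  therefore get a continuous equivariant map
  $\phi_\sigma:\Lambda_\sigma\to Z$ and open sets $C^\sigma_y$ by
  setting
  \[
    \phi_\sigma(\zeta)=z\iff(z,\zeta)\in\mc L,\qquad
    C_y^\sigma=\{\xi\in\flags:(y,\xi)\in\mc C\}.
  \]
  Condition \ref{C:antipodal} holds by Lemma~\ref{lem:separation}.

  \emph{Surjectivity.} Given $z\in Z$, choose
  $\gamma_n\in\Gamma^\sigma$ such that $\gamma_n\to z$ and
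  $\gamma_n^{-1}$ converges to some $y\in Z$. By \eqref{eq:nonempty}
  and \eqref{eq:D}, there is a flag $\lambda$ with
  $(y,\lambda)\in\mc D$. Any accumulation point $\zeta$ of
  $\sigma(\gamma_n)\lambda$ satisfies $(z,\zeta)\in\mc L_0$.

  \emph{Condition \ref{C:strata}.} Let $K\subseteq Z$ be compact. Since
  $\mc C$ is open, so is the set
  \[
    \bigcap_{y\in K}C^\sigma_y=\{\xi:K\times\{\xi\}\subseteq\mc C\}.
  \]
  It contains $\Lambda_\sigma\setminus\phi_\sigma^{-1}(K)$ by
  Lemma~\ref{lem:separation}.

  \emph{Condition \ref{C:dynamics}.} Let $\gamma_n\to z$ and
  $\gamma_n^{-1}\to y$. If the condition fails, then along a
  subsequence there are flags $\xi_n\to\xi\in C_y^\sigma$ with
  $\sigma(\gamma_n)\xi_n\to\zeta\notin\phi_\sigma^{-1}(z)$. Choose
  $\alpha\in\Gamma^\sigma$ with $\alpha(y,\xi)\in\mc D$, and put
  $\gamma_n'=\gamma_n\alpha^{-1}$ and $\xi_n'=\sigma(\alpha)\xi_n$.
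  Then
  \[
    ((\gamma_n')^{-1},\xi_n')\to\alpha(y,\xi),\qquad
    (\gamma_n',\sigma(\gamma_n')\xi_n')\to(z,\zeta).
  \]
  So $(z,\zeta)\in\mc L_0$, a contradiction.
\end{proof}

\subsection{Semicontinuity of the boundary sets}

The theorem is now proved. We finish by checking that the construction
gives the same control over boundary sets as
\cite[Prop.~5.1]{Wei25}. As in that proposition, we assume that the
pair is non-elementary, so that $\Gamma$ fixes no point of
$\partial X$.

\begin{proposition}
  \label{prop:semicontinuity}
  Let $z\in\partial X$, and let $V\supseteq\Lambda$ and
  $U\supseteq\phi^{-1}(z)$ be open subsets of $\flags$. Then $\eps$ and
  $O$ can be chosen so that $\Lambda_\sigma\subseteq V$ and
  $\Lambda_\sigma\cap U\ne\emptyset$ for all $\sigma\in O\cap W$.
\end{proposition}

\begin{proof}
  Choose $\gamma_n\in\Gamma$ with $\gamma_n\to z$ and
  $\gamma_n^{-1}\to y$. After multiplying $\gamma_n$ on the right by a
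  fixed element, we may assume that $y\ne z$. Let $K\subseteq C_y$ be a
  compact neighborhood of $\phi^{-1}(z)$ with $K\ne\flags$. By
  \ref{C:dynamics}, some $\rho(\gamma_m)$ maps $K$ into its interior,
  and so does $\sigma(\gamma_m)$ for $\sigma$ near $\rho$. As $\flags$
  is connected, $\sigma(\gamma_m)K\subsetneq K$. So $\Gamma^\sigma$ is
  infinite, and $\Lambda_\sigma\ne\emptyset$.

  For each $\lambda\in\Lambda$ there is $\alpha\in\Gamma$ with
  $\alpha\phi(\lambda)\ne y$, and then
  $\rho(\gamma_n\alpha)\lambda\in U$ for large $n$. Thus finitely many
  translates $\rho(g_i)U$ cover $\Lambda$, and they cover some compact
  neighborhood $V'\subseteq V$ of $\Lambda$. For $\sigma$ near $\rho$,
  the sets $\sigma(g_i)U$ still cover $V'$. By
  Lemma~\ref{lem:location}, every point of $\Lambda_\sigma$ is within
  $4\eps$ of $\Lambda$, so $\Lambda_\sigma\subseteq V'$ if $\eps$ is
  small. Being nonempty and invariant, $\Lambda_\sigma$ meets $U$.
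\end{proof}

\begin{thebibliography}{MMW24}

\bibitem[AGM09]{AGM09}
I.~Agol, D.~Groves, and J.~F. Manning,
\emph{Residual finiteness, QCERF and fillings of hyperbolic groups},
Geom. Topol. \textbf{13} (2009), 1043--1073.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Bow12]{Bow12}
B.~H. Bowditch,
\emph{Relatively hyperbolic groups},
Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem[BPS19]{BPS19}
J.~Bochi, R.~Potrie, and A.~Sambarino,
\emph{Anosov representations and dominated splittings},
J. Eur. Math. Soc. \textbf{21} (2019), 3343--3414.

\bibitem[GM08]{GM08}
D.~Groves and J.~F. Manning,
\emph{Dehn filling in relatively hyperbolic groups},
Israel J. Math. \textbf{168} (2008), 317--429.

\bibitem[GM21]{GM21}
D.~Groves and J.~F. Manning,
\emph{Quasiconvexity and Dehn filling},
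Amer. J. Math. \textbf{143} (2021), 95--124.

\bibitem[GMS19]{GMS19}
D.~Groves, J.~F. Manning, and A.~Sisto,
\emph{Boundaries of Dehn fillings},
Geom. Topol. \textbf{23} (2019), 2929--3002.

\bibitem[Kim26]{Kim26}
S.~Kim,
\emph{Local $C^0$-semi-rigidity of meandering-hyperbolic actions},
arXiv:2607.22216.

\bibitem[KLP14]{KLP14}
M.~Kapovich, B.~Leeb, and J.~Porti,
\emph{Morse actions of discrete groups on symmetric spaces},
arXiv:1403.7671.

\bibitem[KLP17]{KLP17}
M.~Kapovich, B.~Leeb, and J.~Porti,
\emph{Anosov subgroups: dynamical and geometric characterizations},
Eur. J. Math. \textbf{3} (2017), 808--898.

\bibitem[McM99]{McM99}
C.~T. McMullen,
\emph{Hausdorff dimension and conformal dynamics I: strong convergence
  of Kleinian groups},
J. Differential Geom. \textbf{51} (1999), 471--515.

\bibitem[MMW24]{MMW24}
K.~Mann, J.~F. Manning, and T.~Weisman,
\emph{Topological stability of relatively hyperbolic groups acting on
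  their boundaries},
arXiv:2402.06144.

\bibitem[NW26]{NW26}
T.~Nguyen and T.~Weisman,
\emph{Stability for boundary actions of cocompact lattices in Euclidean
  buildings},
arXiv:2607.14668.

\bibitem[Osi07]{Osi07}
D.~V. Osin,
\emph{Peripheral fillings of relatively hyperbolic groups},
Invent. Math. \textbf{167} (2007), 295--326.

\bibitem[Sul85]{Sul85}
D.~Sullivan,
\emph{Quasiconformal homeomorphisms and dynamics II: structural
  stability implies hyperbolicity for Kleinian groups},
Acta Math. \textbf{155} (1985), 243--260.

\bibitem[Tuk94]{Tuk94}
P.~Tukia,
\emph{Convergence groups and Gromov's metric hyperbolic spaces},
New Zealand J. Math. \textbf{23} (1994), 157--187.

\bibitem[Wan23]{Wan23}
T.~Wang,
\emph{Notions of Anosov representation of relatively hyperbolic groups},
arXiv:2309.15636.

\bibitem[Wei22]{Wei22}
T.~Weisman,
\emph{An extended definition of Anosov representation for relatively
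  hyperbolic groups},
arXiv:2205.07183.

\bibitem[Wei25]{Wei25}
T.~Weisman,
\emph{Dehn filling in semisimple Lie groups},
arXiv:2502.17592.

\bibitem[ZZ22]{ZZ22}
F.~Zhu and A.~Zimmer,
\emph{Relatively Anosov representations via flows I: theory},
arXiv:2207.14737.

\end{thebibliography}

\end{document}
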